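\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\ci}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\zg}{z_{\rm GS}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Dcal}{\mathcal{D}}
\newcommand{\Hcal}{\mathcal{H}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{center}
{\LARGE Sobolev gradient flows for the Gross--Pitaevskii eigenvalue problem: global convergence without positivity}\\[1.5em]
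{\large Claude. Autonomous unpublished manuscript}
\end{center}

\begin{abstract}
Existing proofs that a gradient method finds the Gross--Pitaevskii ground state rest on the positivity of its iterates. This ties them to special metrics and monotone discretizations, and it excludes rotation. We replace positivity by a property of the energy landscape. If the wave function is given a few additional components, then every critical point other than the ground state becomes a strict saddle. Without rotation, three real components suffice for every domain, potential and repulsive interaction, and two do not. For planar rotating condensates, a number of components that depends only on the total flux suffices up to half a flux quantum. In this range the ground state is unique, and the range is optimal. In any dimension, finitely many components suffice whenever the ground state is the simple lowest mode of its own mean-field operator. In all these cases the lifted $H^1$-, $a_0$- and $a_z$-Sobolev gradient iterations with small steps converge exponentially fast to the ground state from almost every starting value. The same holds in all sufficiently accurate Galerkin spaces.
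\end{abstract}

\section{Introduction}

When a dilute Bose gas is cooled close to absolute zero, a macroscopic share of its particles occupies a single quantum state. The equilibria of such a Bose--Einstein condensate, in a trap that may rotate, are the $L^2$-normalized solutions of the Gross--Pitaevskii eigenvalue problem (GPE)
\[
-(\nabla-\ci A)^2z+Vz+\beta|z|^2z=\lambda z .
\]
Here $V$ is the potential, $\beta\ge0$ is the strength of the repulsion, and the vector field $A$ accounts for the rotation. The solutions are the critical points of an energy $E$ on the $L^2$-sphere. The main computational task is to find a global minimizer, the ground state. We refer to \cite{BC13,HJ25} for surveys.

Most solvers are discretized gradient flows of $E$. They differ in the metric, which may be the $L^2$-product \cite{BD04}, the $H^1$-product \cite{KE10}, or the product $a_0$ that includes the potential \cite{DK10}. Henning and Peterseim \cite{HP20} introduced a metric $a_z$ that adapts to the current density. For $A=0$ they proved that the resulting iteration reaches the ground state from every nonnegative starting value. Local rates were obtained later in \cite{Zha22,Hen23,CLLZ24,ZZ26}. Global convergence to the ground state has been extended to the damped $J$-method \cite{AHP21}, to the scheme of Bao and Du \cite{FTW25}, to mass-lumped finite elements \cite{HLP24}, and to a splitting method for monotone discretizations \cite{LZZ26}.

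As pointed out in \cite[Section 1.2]{LZZ26}, all these results use the same mechanism: the iterates stay nonnegative, and no excited state is nonnegative. The mechanism is not available for a general metric, for discretizations without a maximum principle, or under rotation, where the wave function is complex. In these situations the global theory ends with convergence to \emph{some} critical point \cite{CLLZ24,HY24,ZZ26}. This is not merely a weakness of the proofs, because the complex energy can have local minimizers that are not ground states, already for $A=0$.

In this paper we remove such minimizers. We keep the formula for $E$ but let the wave function take values in $\R^m$ or $\C^m$. A gradient step then solves the same linear systems as before, with $m$ times as many right-hand sides. In Section~\ref{sec:landscape} we prove that every stable critical point of the lifted energy is the scalar ground state times a constant vector, in each of the following cases.
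\begin{itemize}
\item $A=0$ and there are at least three real components. Nothing is required of $V$, $\beta$ or the topology of the domain. The number three is optimal.
\item The problem is planar and the total flux is below $\pi\frac{2m-3}{2m-2}$, where $2\pi$ is one flux quantum. Again $V$ and $\beta$ are arbitrary. As a consequence, the ground state is unique for all fluxes below $\pi$. The number $\pi$ is optimal.
\item The ground state is the simple lowest eigenfunction of its mean-field operator, and $m$ exceeds an explicit threshold. For vortex-free states we give a threshold that involves only a relative coercivity constant.
\end{itemize}
In Section~\ref{sec:convergence} we deduce that the lifted Sobolev gradient iterations converge to the ground state from almost every starting value, in $H^1_0$ and in Galerkin spaces. To our knowledge, this is the first result on global convergence of these methods to the ground state that does not use positivity, and the first that covers rotating condensates.

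Several ideas come from elsewhere. The lifting is a Burer--Monteiro factorization \cite{BM03} of the density matrix functional studied in \cite{Sei02}. That convex functional can also be minimized by damped self-consistent field iterations \cite{DC07}, at the price of a linear eigenvalue problem in each step. Averaging the second variation over projected constant vectors goes back to the theory of harmonic maps into spheres \cite{Leu82}. On graphs it yields benign landscapes for synchronization \cite{MTG18,MB24}, and criteria in terms of a condition number were found in \cite{Lin23,RW24}. Our proof of a Wente inequality \cite{Wen69} by level curves follows \cite{BG93,Top97}, and stream functions were used for vortex-free condensates in \cite{AJR11}. The avoidance of strict saddles is a known principle \cite{LSJR16,HLZ20}. The new points here are the treatment of a variable modulus that may vanish, the borderline case of three components, and the control of the magnetic current uniformly in the unknown density.

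The results have limits. They do not cover the vortex lattices of fast rotation, for which the lifting typically changes the minimizer (Remark~\ref{rem:necessary}). Moreover, we do not bound the length of the transient phase that precedes the exponential decay of the error.

\section{Model problem and lifted gradient flows}

\subsection{Gross--Pitaevskii eigenvalue problem}

Let $\Omega\subset\R^d$, $d\le3$, be a bounded domain that is convex or has a smooth boundary. Let $\beta\ge0$, $V\in L^\infty(\Omega)$ and $A\in C^\infty(\R^d;\R^d)$. After a constant shift we may assume $V\ge1$. We set $\F=\C$, and for $A=0$ we also allow $\F=\R$. With $D_A:=\nabla-\ci A$ the energy reads
\begin{equation}\label{energy}
E(v):=\frac12\int_\Omega|D_Av|^2+V|v|^2+\frac\beta2|v|^4\dx .
\end{equation}
A \emph{ground state} minimizes $E$ among all $v\in H^1_0(\Omega;\F)$ with $\|v\|=1$. Throughout, $\|\cdot\|$ is the $L^2$-norm and $\|\cdot\|_1$ is the $H^1$-norm.

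Rotation with angular velocity $\omega$ adds the term $-\omega\bar vL_3v$ to the integrand, where $L_3=-\ci(x_1\partial_2-x_2\partial_1)$. This is of the form \eqref{energy} with $A=\frac\omega2(-x_2,x_1,0)$ and with $|A|^2$ subtracted from the trap. For $d=2$ we define the \emph{total flux}
\[
\Phi:=\int_{\operatorname{conv}\Omega}|\curl A|\dx .
\]
For a rotating condensate in a convex domain, $\Phi=|\omega|\,|\Omega|$.

\subsection{The lifted problem}

For $m\ge1$ we consider \eqref{energy} on
\[
X:=H^1_0(\Omega;\F^m),\qquad \Sph:=\{U\in X:\|U\|=1\}.
\]
We regard $\F^m$ as a Euclidean space with product $x\cdot y:=\re(x^*y)$ and real dimension $K$, so that $K=m$ or $K=2m$. We write $(v,w):=\int_\Omega v\cdot w\dx$ and $T_U:=\{v\in X:(U,v)=0\}$. For scalar or vector-valued $v,w$ let
\[
a_U(v,w):=\int_\Omega D_Av\cdot D_Aw+(V+\beta|U|^2)\,v\cdot w\dx .
\]
The scalar operator associated with $a_U$ is the mean-field operator $\Acal_U$. We have $\langle E'(U),v\rangle=a_U(U,v)$.

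A point $U\in\Sph$ is \emph{critical} if $a_U(U,v)=\lambda_U(U,v)$ for all $v\in X$, where necessarily $\lambda_U=a_U(U,U)$. Each component of $U$ then lies in the eigenspace of $\Acal_U$ for $\lambda_U$. By elliptic regularity, $U$ and all eigenfunctions of $\Acal_U$ belong to $H^2(\Omega)\cap C(\overline\Omega)\cap C^1(\Omega)$. At a critical point we define
\[
q_U(v):=a_U(v,v)-\lambda_U\|v\|^2,\qquad Q_U(v):=q_U(v)+2\beta\int_\Omega(U\cdot v)^2\dx ,
\]
and we use the same letters for the associated bilinear forms. The second variation of $E$ on $\Sph$ is the restriction of $Q_U$ to $T_U$. We call $U$ \emph{stable} if $Q_U\ge0$ on $T_U$, and a \emph{strict saddle} otherwise. Global minimizers exist by the direct method, and they are stable.

We say that $U$ has the \emph{aufbau property} if $q_U\ge0$, that is, if $\lambda_U$ is the smallest eigenvalue of $\Acal_U$. The next lemma is standard in its various settings, cf.\ \cite{CCM10,JBAS10,INSZ17}.

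\begin{lemma}[Certificate]\label{lem:certificate}
Let $U$ be a critical point.
\begin{itemize}
\item[(i)] If $U$ is stable and $e^*U\equiv0$ for some unit vector $e\in\F^m$, then $U$ has the aufbau property.
\item[(ii)] Let $U$ have the aufbau property and let $\lambda_U$ be simple, with normalized eigenfunction $z$. Then $z$ is the ground state, uniquely up to a factor of modulus one. The global minimizers on $\Sph$ are exactly the functions $zc$ with $c\in\F^m$ and $|c|=1$, and $U$ is one of them.
\end{itemize}
\end{lemma}

\begin{proof}
For scalar $\varphi$ we have $U\cdot(\varphi e)=0$ pointwise, so that $q_U(\varphi)=Q_U(\varphi e)\ge0$. This is (i). For (ii), a normalized $W$ with any number of components satisfies
\begin{equation}\label{certificate}
E(W)-E(U)=\tfrac12q_U(W)+\tfrac\beta4\int_\Omega(|W|^2-|U|^2)^2\dx\ge0 .
\end{equation}
Equality forces all components of $W$ to be multiples of $z$. In particular $U=zc$ and $|U|=|z|$, and the claims follow.
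\end{proof}

\subsection{Projected Sobolev gradient iterations}

Let $(b_U)_{U\in X}$ be a family of inner products on $X$. We assume that $U\mapsto b_U$ is continuously differentiable in operator norm. We also assume that, on bounded sets, $b_U$ is uniformly equivalent to the $H^1$-product and has a bounded derivative. This covers the $H^1$-metric with any nonnegative shift, the $a_0$-metric, and the energy-adaptive metric $b_U=a_U$.

The projected gradient $g(U)\in T_U$ is defined by $b_U(g(U),v)=\langle E'(U),v\rangle$ for all $v\in T_U$. If $R_U$ is the Riesz map of $b_U$, then
\begin{equation}\label{gradient}
g(U)=R_UE'(U)-\mu(U)R_UU,\qquad \mu(U):=\frac{(U,R_UE'(U))}{(U,R_UU)} .
\end{equation}

\begin{definition}[Lifted Sobolev gradient iteration]
For $U^0\in\Sph$ and step sizes $\tau_n>0$, let
\begin{equation}\label{iteration}
U^{n+1}=F_{\tau_n}(U^n),\qquad F_\tau(U):=\frac{U-\tau g(U)}{\|U-\tau g(U)\|}.
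\end{equation}
\end{definition}

For $b_U=a_U$ we have $U-\tau g(U)=(1-\tau)U+\tau\,\Acal_U^{-1}U/(U,\Acal_U^{-1}U)$. This is the method GF$a_z$ of \cite{HP20}, with one scalar operator acting on all components.

\section{Energy landscape of the lifted problem}\label{sec:landscape}

We work under one of the following four hypotheses. In the last two, $z$ denotes a normalized scalar solution of the GPE with eigenvalue $\lambda$.
\begin{itemize}
\item[(H1)] $A=0$ and $K\ge3$.
\item[(H2)] $d=2$, $\F=\C$, $m\ge2$ and $\Phi<\pi\,\frac{2m-3}{2m-2}$.
\item[(H3)] $\lambda$ is the smallest eigenvalue of $\Acal_z$ and it is simple. The next eigenvalue $\mu_2$ satisfies
\[
K-1>\frac{2\beta\|z\|_{L^\infty}^2}{\mu_2-\lambda}.
\]
\item[(H4)] $z$ has no zeros in $\Omega$, and there is $\alpha\in(0,1]$ with $K-1>13/\alpha$ and
\[
q_z(\varphi)\ge\alpha\,\Dcal(\varphi)\quad\text{for all }\varphi\in H^1_0(\Omega;\F),\qquad\text{where }\Dcal(\varphi):=\int_\Omega|z|^2|\nabla(\varphi/z)|^2\dx .
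\]
\end{itemize}

\begin{theorem}[No spurious local minima]\label{thm:landscape}
Assume one of {\rm(H1)--(H4)}. Then the ground state $\zg$ is unique up to a factor of modulus one, and its eigenvalue is the smallest eigenvalue of $\Acal_{\zg}$ and is simple. The stable critical points of $E$ on $\Sph$ are exactly the functions
\[
\zg\,c,\qquad c\in\F^m,\quad|c|=1 .
\]
All other critical points are strict saddles.
\end{theorem}

For $\Phi<\pi$, hypothesis (H2) holds once $m$ is large enough. This gives a statement about the scalar problem alone.

\begin{corollary}\label{cor:half}
Let $d=2$ and $\Phi<\pi$. For every $V$ and every $\beta\ge0$, the ground state is unique up to a constant phase and has the aufbau property.
\end{corollary}

\begin{remark}[Axisymmetric traps]
Let the domain and the trap be invariant under rotations about the axis, with $d=2$ or $d=3$. The positive non-rotating ground state $z$ solves the GPE for every $\omega$. Its form is $q_z^\omega=q_z^0-\omega(L_3\cdot,\cdot)$, and $q^0_z\ge\Dcal$ by the ground state representation. Let $\omega_0$ be the largest velocity at which $z$ has the aufbau property. For $0\le\omega<\omega_0$ we get $q^\omega_z\ge(1-\omega/\omega_0)q_z^0$, so that (H4) applies with $\alpha=1-\omega/\omega_0$. For instance, $14$ complex components suffice for $\omega\le\omega_0/2$, whatever $V$ and $\beta$ are.
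\end{remark}

\begin{remark}[Reach of the lifting]\label{rem:necessary}
If $m\ge2$ and $zc$ is stable, then $z$ has the aufbau property by Lemma~\ref{lem:certificate}(i). Apart from simplicity and the size of $m$, hypothesis (H3) is therefore necessary for the conclusion of the theorem. It allows $z$ to have vortices. For fast rotation the aufbau property typically fails \cite{HY24}.
\end{remark}

The following four subsections prove Theorem~\ref{thm:landscape}. The last one shows that the numbers $3$ and $\pi$ cannot be improved.

\subsection{The averaged second variation}

In this subsection, $q(v)=\int_\Omega|D_Av|^2+V_1|v|^2\dx$ with a bounded real function $V_1$, and $U\in X\setminus\{0\}$ solves $q(U,\cdot)=0$. Thus $U$ is bounded and $C^1$ in $\Omega$. Let $r:=|U|$ and $O:=\{r>0\}$, which is an open set. For a real gauge function $\theta\in H^1(\Omega)$, with $\theta=0$ if $\F=\R$, we put
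\[
A_\theta:=A-\nabla\theta,\qquad Z:=e^{-\ci\theta}U\in X,\qquad \nu:=Z/r\quad\text{on }O .
\]
The two quantities that govern the argument are
\[
G(\theta):=\int_Or^2|\nabla\nu|^2\dx,\qquad J(\theta):=2\int_Or^2A_\theta\cdot\im(\nu^*\nabla\nu)\dx .
\]
The gradients of $Z$ and $r$ vanish almost everywhere outside $O$. Hence
\begin{equation}\label{GJ}
G(\theta)=\int_\Omega|\nabla Z|^2-|\nabla r|^2\dx,\qquad J(\theta)=2\int_\Omega A_\theta\cdot\im(Z^*\nabla Z)\dx .
\end{equation}
For $e\in\F^m$ we define
\[
v_e:=e^{\ci\theta}\,r\,\big(e-(e\cdot\nu)\nu\big)\quad\text{on }O,\qquad v_e:=0\quad\text{elsewhere}.
\]
The map $y\mapsto|y|e-(e\cdot y)y/|y|$ is globally Lipschitz and vanishes at $0$. Therefore $v_e\in X$. By construction, $U\cdot v_e=0$ pointwise.

\begin{lemma}\label{lem:average}
Let $e$ run through a real orthonormal basis of $\F^m$. Then
\begin{align}
q(re^{\ci\theta})&=J(\theta)-G(\theta),\label{modulus}\\
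\sum_eq(v_e)&=(K-2)J(\theta)-(K-3)G(\theta).\label{average}
\end{align}
If $\inf_\theta G(\theta)=0$, then $U$ is a scalar function times a constant vector.
\end{lemma}

\begin{proof}
For a vector field $Y$ we have
\[
|D_A(e^{\ci\theta}Y)|^2=|\nabla Y|^2+|A_\theta|^2|Y|^2-2A_\theta\cdot\im(Y^*\nabla Y).
\]
The choices $Y=Z$ and $Y=r$ give $q(U)=q(re^{\ci\theta})+G-J$. Since $q(U)=0$, this is \eqref{modulus}.

Next let $Y=rPe$, where $P$ is the real orthogonal projection onto $\nu^\perp$. For a partial derivative $\partial$ we have $\partial Pe=-(e\cdot\partial\nu)\nu-(e\cdot\nu)\partial\nu$ and $\nu\cdot\partial\nu=0$. It follows that
\[
\sum_e|Pe|^2=K-1,\qquad\sum_e|\nabla(rPe)|^2=(K-1)|\nabla r|^2+2r^2|\nabla\nu|^2 .
\]
Moreover, $\im(x^*y)=(\ci x)\cdot y$, $\sum_e(e\cdot\partial\nu)Pe=\partial\nu$ and $\sum_e(e\cdot\nu)Pe=0$. Hence
\[
\sum_e\im\big((Pe)^*\partial Pe\big)=-(\ci\partial\nu)\cdot\nu=\im(\nu^*\partial\nu).
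\]
Altogether $\sum_eq(v_e)=(K-1)q(re^{\ci\theta})+2G-J$, and \eqref{average} follows from \eqref{modulus}.

Finally, $\Pi:=UU^*/r^2=\nu\nu^*$ does not depend on $\theta$, and $|\nabla\Pi|\le2|\nabla\nu|$. If $\inf G=0$, then $\Pi$ is constant on some ball in $O$, say $\Pi=cc^*$. For every $e$ with $e^*c=0$, the function $\varphi=e^*U$ vanishes on this ball and satisfies $|\Delta\varphi|\le C(|\nabla\varphi|+|\varphi|)$ in $\Omega$. By unique continuation \cite{Aro57}, it vanishes identically.
\end{proof}

\subsection{Three components in the absence of rotation}

\begin{proof}[Proof of Theorem~\ref{thm:landscape} under {\rm(H1)}]
Let $U$ be stable. We apply Lemma~\ref{lem:average} with $q=q_U$ and $\theta=0$, so that $J=0$. Since $U\cdot v_e=0$, we have $v_e\in T_U$ and
\[
0\le\sum_eQ_U(v_e)=-(K-3)\,G(0).
\]
For $K\ge4$ this gives $G(0)=0$.

For $K=3$ it shows that $Q_U(v_e)=0$ for all basis vectors $e$. As $Q_U\ge0$ on $T_U$, the Cauchy--Schwarz inequality yields $Q_U(v_e,\xi)=0$ for all $\xi\in T_U$. We use this for variations of the modulus. Let $h\in C_c^\infty(O)$ be real. On $O$ one computes
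\[
v_e\cdot\partial U=-U\cdot\partial v_e=r^2\,e\cdot\partial\nu,\qquad\nabla U\cdot\nabla v_e=-r^2|\nabla\nu|^2\,e\cdot\nu .
\]
The terms of order zero drop out of the following two expressions because $U\cdot v_e=0$:
\begin{align*}
0=q_U(U,hv_e)&=\phantom{-}\int_Or^2\nabla h\cdot\nabla(e\cdot\nu)\dx-\int_Ohr^2|\nabla\nu|^2\,e\cdot\nu\dx,\\
Q_U(v_e,hU)&=-\int_Or^2\nabla h\cdot\nabla(e\cdot\nu)\dx-\int_Ohr^2|\nabla\nu|^2\,e\cdot\nu\dx .
\end{align*}
If $\int hr^2\dx=0$, then $hU\in T_U$ and the second line vanishes as well. Adding the two lines shows that $\int hr^2|\nabla\nu|^2\nu\dx=0$ for all such $h$. Hence $|\nabla\nu|^2\nu$ equals a constant vector $c$ on $O$. If $c\neq0$, then $\nu=c/|c|$ is constant, which contradicts $|\nabla\nu|^2=|c|$. Thus $c=0$, and again $G(0)=0$.

By Lemma~\ref{lem:average}, $U$ is a scalar function times a constant vector. Since $m\ge2$, Lemma~\ref{lem:certificate}(i) gives the aufbau property. For $A=0$ the smallest eigenvalue of $\Acal_U$ is simple. Lemma~\ref{lem:certificate}(ii) now applies to every stable critical point, and at least one exists. This proves the theorem.
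\end{proof}

\subsection{Rotation below half a flux quantum}

By \eqref{average}, we need a gauge in which $J$ is a small multiple of $G$. The density $r^2$ is unknown, so the estimate must hold for arbitrary weights.

\begin{lemma}[Weighted Wente inequality]\label{lem:wente}
Let $D\subset\R^2$ be a smooth bounded convex domain and $\Phi_D:=\int_D|\curl A|\dx$. Let $\rho\in L^\infty(D)$ have a positive lower bound, and let $\theta\in H^1(D)$ minimize $\int_D\rho|A_\theta|^2\dx$. Then every bounded $w\in H^1(D;\C^k)$ satisfies
\[
\Big|\,2\int_D\rho\,A_\theta\cdot\im(w^*\nabla w)\dx\Big|\le\frac{\Phi_D}\pi\int_D\rho|\nabla w|^2\dx .
\]
\end{lemma}

\begin{proof}
First let $\rho$ and $w$ be smooth on $\overline D$. Then $\theta$ is smooth, and $\rho A_\theta$ is divergence-free and tangential to $\partial D$. Hence $\rho A_\theta=\nabla^\perp\psi$ for a smooth $\psi$ that vanishes on $\partial D$. By Sard's theorem, almost every level set $\{\psi=t\}$ is a finite union of smooth Jordan curves in $D$, and $A_\theta$ is a nonvanishing tangent field along them. Let $\gamma$ be such a curve, with arc length $s$ increasing in the direction of $A_\theta$. By Stokes' theorem,
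\[
L:=\int_\gamma|A_\theta|\,\mathrm ds=\int_\gamma A_\theta\cdot\mathrm dx=\int_\gamma A\cdot\mathrm dx\le\Phi_D .
\]
We parametrize $\gamma$ by $\sigma\in[0,L]$ with $\mathrm d\sigma=|A_\theta|\,\mathrm ds$ and expand $w=\sum_jc_je^{2\pi\ci j\sigma/L}$. Then
\[
\Big|\int_\gamma\im(w^*\partial_sw)\,\mathrm ds\Big|=2\pi\Big|\sum_jj|c_j|^2\Big|\le2\pi\sum_jj^2|c_j|^2=\frac L{2\pi}\int_\gamma\frac{|\partial_sw|^2}{|A_\theta|}\,\mathrm ds .
\]
We sum over the curves and integrate in $t$. Since $|\nabla\psi|=\rho|A_\theta|$, the coarea formula gives the claim.

For general $\rho$, choose smooth $\rho_j\to\rho$ almost everywhere, with uniform positive lower and upper bounds. Let $\theta_j$ be the corresponding minimizers. The Euler--Lagrange equations give
\[
\int_D\rho_j|A_{\theta_j}-A_\theta|^2\dx=\int_D(\rho-\rho_j)A_\theta\cdot(A_{\theta_j}-A_\theta)\dx .
\]
Thus $A_{\theta_j}\to A_\theta$ in $L^2$, and the inequality passes to the limit for smooth $w$. A general $w$ is the limit, in $H^1$ and almost everywhere, of uniformly bounded smooth $w_j$. Then $w_j^*\nabla w_j\to w^*\nabla w$ in $L^2$, which completes the proof.
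\end{proof}

\begin{lemma}[Choice of the gauge]\label{lem:gauge}
Let $d=2$, $\F=\C$, and let $U$ be as in Lemma~\ref{lem:average}. For all $\Phi'>\Phi$ and $\eta>0$ there is $\theta\in H^1(\Omega)$ with
\[
|J(\theta)|\le\frac{\Phi'}\pi\,G(\theta)+\eta .
\]
\end{lemma}

\begin{proof}
Choose a smooth convex $D\supset\Omega$ with $\Phi_D\le\Phi'$ and extend $U$ by zero. For $\eps>0$ let $\rho=r^2+\eps^2$, take $\theta$ from Lemma~\ref{lem:wente}, and set $w=(Z,\eps)/\sqrt\rho\in\C^{m+1}$. Then $|w|=1$, and
\[
\rho\im(w^*\nabla w)=\im(Z^*\nabla Z),\qquad\rho|\nabla w|^2=|\nabla Z|^2-|\nabla\sqrt\rho|^2 .
\]
Together with \eqref{GJ}, Lemma~\ref{lem:wente} gives
\[
|J(\theta)|\le\frac{\Phi'}\pi\Big(G(\theta)+\int_O\frac{\eps^2}{r^2+\eps^2}\,|\nabla r|^2\dx\Big).
\]
The last integral does not involve $\theta$ and tends to zero with $\eps$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:landscape} under {\rm(H2)}]
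Since $K=2m$, we can fix $\Phi'>\Phi$ with $\kappa:=(K-3)-(K-2)\Phi'/\pi>0$. Let $U$ be stable. For $\eta>0$ and $\theta$ from Lemma~\ref{lem:gauge}, identity \eqref{average} yields
\[
0\le\sum_eQ_U(v_e)\le-\kappa\,G(\theta)+(K-2)\eta .
\]
Hence $\inf G=0$. By Lemmas~\ref{lem:average} and~\ref{lem:certificate}(i), $U$ has the aufbau property.

To see that $\lambda_U$ is simple, let $z_1,z_2$ be eigenfunctions of $\Acal_U$ for $\lambda_U$. We apply Lemmas~\ref{lem:average} and~\ref{lem:gauge} to the pair $(z_1,z_2)$, with $q=q_U\ge0$. By \eqref{modulus},
\[
G(\theta)\le J(\theta)\le\frac{\Phi'}{\pi}G(\theta)+\eta .
\]
As $\Phi'<\pi$, we again have $\inf G=0$, so that $z_1$ and $z_2$ are linearly dependent. Lemma~\ref{lem:certificate}(ii) completes the proof.
\end{proof}

\subsection{Criteria at the ground state}

Under (H3) or (H4), $z$ has the aufbau property and $\lambda$ is simple. For (H4) this holds because $\Dcal$ vanishes only on multiples of $z$. By Lemma~\ref{lem:certificate}(ii), $z=\zg$, and it remains to show that every stable $U$ satisfies $q_z(U)=0$.

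Let $\Gamma:=\beta(|U|^2-|z|^2)-(\lambda_U-\lambda)$. Then $q_U(v,w)=q_z(v,w)+(\Gamma v,w)$, and the equation for $U$ reads
\begin{equation}\label{Gamma-eq}
q_z(U,\xi)=-(\Gamma U,\xi)\qquad\text{for all }\xi\in X .
\end{equation}
We take $\xi=U$ and use $\|U\|=\|z\|$ to obtain
\begin{equation}\label{gain}
q_U(z)=\int_\Omega\Gamma|z|^2\dx=-q_z(U)-\beta\int_\Omega(|U|^2-|z|^2)^2\dx .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:landscape} under {\rm(H3)}]
Write $U=zy+v$ with $y:=\int_\Omega\bar zU\dx\in\F^m$. Then $q_z(U)=q_z(v)\ge(\mu_2-\lambda)\|v\|^2$. Let $e$ run through $K-1$ orthonormal vectors with $e\cdot y=0$. For these, $ze\in T_U$ and $U\cdot(ze)=v\cdot(ze)$. Stability and \eqref{gain} give
\[
0\le\sum_eQ_U(ze)\le-(K-1)q_z(U)+2\beta\int_\Omega|z|^2|v|^2\dx\le-\big((K-1)(\mu_2-\lambda)-2\beta\|z\|_{L^\infty}^2\big)\|v\|^2 .
\]
Hence $v=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:landscape} under {\rm(H4)}]
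We begin with an upper bound for $q_z$. Let $w\in H^1(\Omega)$ have compact support in $\Omega$. Testing the equation for $z$ with $z|w|^2$ gives
\[
q_z(zw)=\Dcal(zw)+2\int_\Omega\im(\bar zD_Az)\cdot\im(\bar w\nabla w)\dx .
\]
Thus $q_z(zw)+q_z(z\bar w)=2\Dcal(zw)$, and so $q_z\le2\Dcal$ on such functions. The seminorm $\Dcal^{1/2}$ is $H^1$-continuous by (H4). Hence $\alpha\Dcal\le q_z\le2\Dcal$ on all of $X$.

Now let $w:=U/z$ and $\hat w:=w/\max\{1,|w|\}$, and use the test functions
\[
v_e:=z\big(e-(e\cdot\hat w)\hat w\big).
\]
Any function $zY(w)$ belongs to $X$ if $Y$ is bounded and Lipschitz with $|w||Y'(w)|$ bounded. Indeed, it is dominated by $C|z|$, and its gradient is dominated by $C(|\nabla z|+|\nabla U|)$. In particular $v_e\in X$. The real-linear functional $e\mapsto(U,v_e)$ vanishes on a subspace $S$ of dimension $K-1$. We sum over an orthonormal basis of $S$ and estimate the three parts of $Q_U$.

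First, $U\cdot v_e=|z|^2(e\cdot w)(1-|\hat w|^2)$, which gives
\[
\sum_e(U\cdot v_e)^2\le(|U|^2-|z|^2)^2 .
\]
Second, $|\nabla(\hat w\hat w^T)|\le2|\nabla\hat w|\le2|\nabla w|$, which gives
\[
\sum_eq_z(v_e)\le8\,\Dcal(U)\le\frac8\alpha\,q_z(U).
\]
Third, let $P_S$ be the orthogonal projection onto $S$. Then $\sum_e|v_e|^2=(K-1)|z|^2-U\cdot zY(w)$, where for $t\ge0$ and $|y|=1$
\[
Y(ty):=s(t)\,|P_Sy|^2\,y,\qquad s(t):=\begin{cases}t(2-t^2),&t\le1,\\1/t,&t\ge1.\end{cases}
\]
We have $|s'|\le2$ and $s/t\le2$. The function $|P_Sy|^2$ and its gradient on the unit sphere are bounded by $1$. So $Y$ has Lipschitz constant at most $\sqrt{12}$, and $zY(w)\in X$. By \eqref{Gamma-eq} and the Cauchy--Schwarz inequality for $q_z$,
\[
-(\Gamma U,zY(w))=q_z(U,zY(w))\le\big(24\,q_z(U)\,\Dcal(U)\big)^{1/2}\le\frac5\alpha\,q_z(U).
\]
With \eqref{gain}, the three estimates add up to
\[
0\le\sum_eQ_U(v_e)\le-\Big(K-1-\frac{13}\alpha\Big)q_z(U)-(K-3)\,\beta\int_\Omega(|U|^2-|z|^2)^2\dx .
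\]
Hence $q_z(U)=0$.
\end{proof}

\subsection{Optimality of the thresholds}

The first example below is the classical persistent current, cf.\ \cite{JMZ95}. The second reflects the special role of half-integer flux \cite{HHOO99}.

\begin{proposition}
\begin{itemize}
\item[(i)] For $A=0$ and $K=2$ there are data with a local minimizer that is not a ground state.
\item[(ii)] For every $\Phi>\pi$ there is a rotating problem on the unit disc with flux $\Phi$ whose ground state is not unique up to a phase.
\end{itemize}
\end{proposition}

\begin{proof}
We use polar coordinates $(s,\vartheta)$.

(i) Let $\Omega=\{L<s<L+1\}$, $V=1$ and $\beta=2\pi L$. Let $u=R(s)e^{\ci\vartheta}$ with $R>0$ minimize $E$ among normalized functions of this form. It is a critical point. It is not a ground state, because ground states have constant phase when $A=0$. The form
\[
\ell(v):=\int_\Omega|\partial_sv|^2+(1+s^{-2}+\beta R^2-\lambda_u)v^2\dx
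\]
is nonnegative, since $R$ is a positive null vector. For $v=e^{\ci\vartheta}(v_1+\ci v_2)$ with real $v_1,v_2$, an integration by parts in $\vartheta$ gives
\begin{align*}
Q_u(v)&=\ell(v_1)+\ell(v_2)+\int_\Omega2\beta R^2v_1^2+s^{-2}\big(|\partial_\vartheta v_1|^2+|\partial_\vartheta v_2|^2+4v_1\partial_\vartheta v_2\big)\dx\\
&\ge\Big[\ell(v_1)+\int_\Omega(2\beta R^2-8L^{-2})v_1^2\dx\Big]+\ell(v_2)+\frac12\int_\Omega s^{-2}|\partial_\vartheta v_2|^2\dx .
\end{align*}
As $L\to\infty$, the function $\sqrt\beta R(L+\cdot)$ converges uniformly to the positive ground state $f$ on $(0,1)$ with $V=1$ and unit coupling. Likewise $\lambda_u$ converges to its eigenvalue $\lambda_f$. The Dirichlet operator $-\partial_s^2+1+3f^2-\lambda_f$ is positive definite. Hence the bracket is at least $c\|v_1\|^2$ with $c>0$ for large $L$. It follows that $Q_u\ge0$ with kernel $\R\,\ci u$, so that $u$ is a local minimizer, strict up to the phase.

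(ii) Let $\beta=0$ and $\omega=\Phi/\pi>1$, and consider radial potentials. Compared with radial functions, the angular mode $e^{\ci k\vartheta}$ sees the additional potential $k^2/s^2-k\omega$. Fix $0<s_1<\omega^{-1/2}<s_0<1$. On $\{s<s_1\}$ this term has a positive lower bound for all $k\ne0$. On $\{s>s_0\}$ it is negative for $k=1$. For large $t$, the lowest eigenfunction is therefore radial for $V=1+t\mathbf 1_{\{s>s_1\}}$, and it is orthogonal to all radial functions for $V=1+t\mathbf 1_{\{s<s_0\}}$. Along the segment between these two potentials, the lowest radial and the lowest non-radial eigenvalue must cross.
\end{proof}

\section{Global convergence to the ground state}\label{sec:convergence}

We first make the phrase ``almost every'' precise. We call $N\subset X$ a \emph{sheet} if there is $\zeta\in X$ with
\[
\|x-y-t\zeta\|_1\ge|t|\qquad\text{for all }x,y\in N\text{ and }t\in\R .
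\]
A countable union of sheets is called \emph{negligible}.

Negligible sets are meagre, and they are null sets for every Gaussian measure with full support in $X$. To see this, note that the closure of a sheet is a sheet. It meets every line with direction $\zeta'$ at most once if $\|\zeta'-\zeta\|_1<1$, so it is nowhere dense. We may take $\zeta'$ in the Cameron--Martin space, which is dense. The conditional measures on lines with such a direction are nondegenerate Gaussians \cite{Bog98}, and so the sheet has measure zero.

\begin{theorem}[Global convergence]\label{thm:convergence}
Assume one of {\rm(H1)--(H4)} and let $M>E(\zg)$. There is $\tau_{\max}>0$ with the following property. For every prescribed sequence of step sizes with $0<\tau_{\min}\le\tau_n\le\tau_{\max}$ there are $\varrho<1$ and a negligible set $\mathcal N\subset X$ such that, for every nonzero $W\in X\setminus\mathcal N$ with $E(W/\|W\|)<M$, the iteration \eqref{iteration} with $U^0=W/\|W\|$ decreases the energy and satisfies
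\[
\|U^n-\zg\,c\|_1\le C\varrho^n\qquad\text{for all }n\ge0 .
\]
The unit vector $c\in\F^m$ and the constant $C$ depend on $W$.
\end{theorem}

The ground state is recovered by normalizing the largest component of $U^n$. We prove the theorem in three steps. The constants $c_0$ and $C$ may change from line to line. They depend on $M$, the data and the metric.

\subsection{Energy dissipation and convergence to a critical point}

The set $\Sph_M:=\{U\in\Sph:E(U)\le M\}$ is bounded in $X$. On it we have $(U,R_UU)\ge1/b_U(U,U)\ge c_0$. By \eqref{gradient}, the map $g$ is $C^1$, and $g$ and $g'$ are bounded on $\Sph_M$.

\begin{lemma}\label{lem:step}
There is $\tau_{\max}>0$ such that for $U\in\Sph_M$ and $0<\tau\le\tau_{\max}$
\begin{equation}\label{decay}
E(U)-E(F_\tau(U))\ge c_0\tau\|g(U)\|_1^2,\qquad\|F_\tau(U)-U\|_1\le C\tau\|g(U)\|_1 ,
\end{equation}
and the derivative $F_\tau'(U):T_U\to T_{F_\tau(U)}$ is surjective.
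\end{lemma}

\begin{proof}
Let $g=g(U)$ and $\hat U=U-\tau g$. Since $g\in T_U$, we have $1\le\|\hat U\|\le1+\tau\|g\|$. This gives the second bound. It also shows that normalization does not increase the energy, so that
\[
E(F_\tau(U))\le E(\hat U)\le E(U)-\tau b_U(g,g)+C\tau^2\|g\|_1^2 .
\]
The first bound follows for small $\tau$.

The map $(\xi,t)\mapsto\xi+tU$ is an isomorphism from $T_U\times\R$ onto $X$, and its inverse is uniformly bounded on $\Sph_M$. The map $(\xi,t)\mapsto\xi-\tau g'(U)\xi+t\hat U$ differs from it by $O(\tau)$ and is therefore onto for small $\tau$. The derivative of the normalization at $\hat U$ maps $X$ onto $T_{F_\tau(U)}$ and annihilates $\hat U$. This proves the surjectivity.
\end{proof}

Near a critical point $U^*$ we use the chart $\chi(U):=U/(U,U^*)-U^*\in T_{U^*}$, whose inverse is $\xi\mapsto(U^*+\xi)/\|U^*+\xi\|$. We also need the {\L}ojasiewicz--Simon inequality in the following form \cite[Theorem~1]{FM20}. Let $f$ be real analytic near the origin of a Hilbert space, let $f'(0)=0$, and let $f''(0)$ be Fredholm of index zero. Then there is $\sigma\in(0,\frac12]$ such that $|f(\xi)-f(0)|^{1-\sigma}\le C\|f'(\xi)\|$ near $0$. The way we use it is standard \cite{AMA05}.

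\begin{lemma}\label{lem:limit}
For every $U^0\in\Sph_M$ the iterates converge in $X$ to a critical point.
\end{lemma}

\begin{proof}
By \eqref{decay}, the energy decreases and $g(U^n)\to0$. Put $\lambda^n:=a_{U^n}(U^n,U^n)$. For $v\in X$ we have
\[
a_{U^n}(U^n,v)-\lambda^n(U^n,v)=b_{U^n}\big(g(U^n),v-(v,U^n)U^n\big),
\]
so this functional tends to zero in $X^*$. The functions $\lambda^nU^n-\beta|U^n|^2U^n$ are bounded in $L^2$ and hence precompact in $X^*$. Since $a_0$ is coercive, $(U^n)$ has an accumulation point $U^*$ in $X$, and $U^*$ is critical.

The function $f=E\circ\chi^{-1}$ is analytic, and $f''(0)=Q_{U^*}$ is a compact perturbation of a coercive form. Hence $|E(U)-E(U^*)|^{1-\sigma}\le C\|g(U)\|_1$ in a neighborhood of $U^*$. Let $\delta_n:=E(U^n)-E(U^*)$, which decreases to zero. If $\delta_n=0$, the iteration is stationary from then on. Otherwise, whenever $U^n$ lies in the neighborhood, \eqref{decay} gives
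\[
\delta_n^\sigma-\delta_{n+1}^\sigma\ge\sigma\delta_n^{\sigma-1}(\delta_n-\delta_{n+1})\ge c_0\tau_n\|g(U^n)\|_1\ge c_0\|U^{n+1}-U^n\|_1 .
\]
We sum this bound, starting from an index at which $U^n$ is very close to $U^*$. The iterates then never leave the neighborhood, and their path has finite length. Thus $U^n\to U^*$.
\end{proof}

\subsection{Avoidance of strict saddles}

\begin{lemma}\label{lem:saddle}
After a reduction of $\tau_{\max}$, the set of all $W\ne0$ with $E(W/\|W\|)<M$ for which the iterates converge to a strict saddle is negligible.
\end{lemma}

\begin{proof}
{\it Step 1: linearization.} Let $U^*\in\Sph_M$ be a strict saddle. We equip $T:=T_{U^*}$ with the product $b_{U^*}$ and its norm $|\cdot|$. We differentiate the identities $(g(U),U)=0$ and
\[
b_U(g(U),v)=\langle E'(U),v\rangle-\mu(U)(U,v)
\]
at $U^*$, where $g$ vanishes and $\mu=\lambda_{U^*}$. This shows that $\Hcal:=g'(U^*)$ maps $T$ to $T$ and is the self-adjoint operator that represents $Q_{U^*}$. In the chart, $F_\tau$ has the derivative $I-\tau\Hcal$ at $0$. The norm of $\Hcal$ is bounded in terms of $M$, so we may assume $\tau_{\max}\|\Hcal\|\le1$.

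The operator $\Hcal$ is a compact perturbation of a positive definite one, and it has a negative direction. Hence there is an orthogonal invariant splitting $T=T^-\oplus T^+$ with $T^-\ne\{0\}$, such that $\Hcal\le-\delta<0$ on $T^-$ and $\Hcal\ge0$ on $T^+$. Let $\eps:=\tau_{\min}\delta/8$. Choose an open ball $B\subset T$ around $0$ on which $\chi\circ F_\tau\circ\chi^{-1}-(I-\tau\Hcal)$ has Lipschitz constant at most $\eps$, for all $\tau\in[\tau_{\min},\tau_{\max}]$.

{\it Step 2: trapped orbits.} Let $N_k$ be the set of all $\xi\in B$ whose orbit under the steps $\tau_k,\tau_{k+1},\dots$ stays in $B$. Let $h=h^-+h^+$ be the difference of two points of $N_k$, and suppose that $|h^-|>|h^+|$. The difference $\tilde h$ after one step satisfies
\[
|\tilde h^-|\ge(1+6\eps)|h^-|,\qquad|\tilde h^+|\le(1+2\eps)|h^-| .
\]
By induction the difference grows without bound, which is impossible in $B$. Hence $|h^-|\le|h^+|$. For a unit vector $\zeta\in T^-$ it follows that
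\begin{equation}\label{cone}
|\xi-\xi'-t\zeta|\ge|t|/2\qquad\text{for all }\xi,\xi'\in N_k\text{ and }t\in\R .
\end{equation}

{\it Step 3: pullback.} The map $\Psi:W\mapsto\chi(U^k)$ is $C^1$ on the open set where $E(W/\|W\|)<M$ and $(U^k,U^*)>0$. By Lemma~\ref{lem:step}, its derivative is surjective. Fix $W_0$ in this set and choose $\zeta_0$ with $\Psi'(W_0)\zeta_0=\zeta$. Let $\eps':=1/(4\|\zeta_0\|_1)$. On a small ball around $W_0$, the map $\Psi-\Psi'(W_0)$ has Lipschitz constant at most $\eps'$. For $x,y\in\Psi^{-1}(N_k)$ in this ball, \eqref{cone} gives
\[
|t|/2\le|\Psi(x)-\Psi(y)-t\zeta|\le\big(\|\Psi'(W_0)\|+\eps'\big)\|x-y-t\zeta_0\|_1+|t|/4 .
\]
After a rescaling of $\zeta_0$, this says that $\Psi^{-1}(N_k)$ is locally a sheet. As $X$ is separable, $\Psi^{-1}(N_k)$ is negligible.

Countably many of the open sets $\chi^{-1}(B)$ cover all strict saddles in $\Sph_M$. An orbit that converges to a strict saddle stays in one of them from some index $k$ on. Its starting value therefore lies in one of countably many negligible sets.
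\end{proof}

\subsection{Exponential decay of the error}

\begin{proof}[Proof of Theorem~\ref{thm:convergence}]
By Lemmas~\ref{lem:limit} and~\ref{lem:saddle}, the iterates converge to a stable critical point, unless the starting value lies in a negligible set. By Theorem~\ref{thm:landscape}, the limit has the form $\zg c$. It remains to prove the rate.

Write $z=\zg$ and $\lambda=\lambda_z$, and let $U\in\Sph$ be close to the set of minimizers. We decompose $U=zy+v$ with $y=\int_\Omega\bar zU\dx$, and put $\bar U:=zy/|y|$ and $h:=U-\bar U$. Since $0\le1-|y|\le\|v\|^2$, the norms $\|h\|_1$ and $\|v\|_1$ are comparable. As $\lambda$ is the simple smallest eigenvalue of $\Acal_z$,
\[
Q_{\bar U}(h)\ge q_z(h)=q_z(v)\ge c_0\|h\|_1^2 .
\]
The function $\xi:=h-(h,U)U$ lies in $T_U$, and $(h,U)=\frac12\|h\|^2$. We expand $E'(U)-\lambda U$ around its zero $\bar U$ and obtain
\[
b_U(g(U),\xi)=\langle E'(U),\xi\rangle-\lambda(U,\xi)=Q_{\bar U}(h)+O(\|h\|_1^3).
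\]
Thus $\|g(U)\|_1\ge c_0\|h\|_1$. With \eqref{certificate} we conclude that
\[
E(U)-E(z)\le C\|h\|_1^2\le C\|g(U)\|_1^2 .
\]
By \eqref{decay}, the energy error $\delta_n$ eventually contracts in every step by a factor $\varrho^2<1$ that does not depend on $W$. Moreover $\|U^{n+1}-U^n\|_1\le C\delta_n^{1/2}$. Summing the geometric series completes the proof.
\end{proof}

\subsection{Galerkin discretizations}

Let $V_h\subset H^1_0(\Omega;\F)$ be finite-dimensional subspaces such that $\inf_{v_h\in V_h}\|v-v_h\|_1\to0$ as $h\to0$, for every $v\in H^1_0(\Omega;\F)$. Conforming finite elements of any order and spectral Galerkin spaces are included. No angle condition or mass lumping is required. We restrict $E$ and $b_U$ to $X_h:=V_h^m$.

\begin{corollary}[Fully discrete convergence]
Assume one of {\rm(H1)--(H4)} and let $M>E(\zg)$. For all sufficiently small $h$, the discrete ground state $z_h\in V_h$ is unique up to a factor of modulus one. Every stable critical point on $\Sph_M\cap X_h$ has the form $z_hc$. Theorem~\ref{thm:convergence} holds in $X_h$ with $z_h$ in place of $\zg$, with $\tau_{\max}$ independent of $h$, and with an exceptional set of Lebesgue measure zero.
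\end{corollary}

\begin{proof}
Let $h_j\to0$, and let $U_j$ be stable discrete critical points with $E(U_j)\le M$. Their multipliers $\lambda_j$ are at most $4M$. Along a subsequence, $\lambda_j$ converges and $U_j\to U$ weakly in $X$ and strongly in $L^4$. The limit $U$ is a critical point. Since
\[
a_0(U_j,U_j)=\lambda_j-\beta\|U_j\|_{L^4}^4\to a_0(U,U),
\]
the convergence is strong in $X$. Every $v\in T_U$ is a limit of functions in $T_{U_j}\cap X_{h_j}$. Hence $U$ is stable, and $U=\zg c$ by Theorem~\ref{thm:landscape}.

By the min--max principle, the first two eigenvalues of $a_{U_j}$ on $V_{h_j}$ converge to the first two eigenvalues of $\Acal_{\zg}$, which are distinct. The number $\lambda_j$ is a discrete eigenvalue and converges to the first of them. For large $j$ it is therefore the smallest discrete eigenvalue, and it is simple.

As the sequence was arbitrary, this holds for all stable discrete critical points in $\Sph_M$ once $h$ is small. The discrete minimizers are among them. Lemma~\ref{lem:certificate}(ii) remains valid in $X_h$ and gives the first two claims. The proof of Theorem~\ref{thm:convergence} then applies in $X_h$ without change. The restrictions on $\tau_{\max}$ involve only $M$, the data and the bounds for the metric.
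\end{proof}

\end{document}
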